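\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{exam}{Example}
\newcommand{\pf}{\noindent{\bf Proof.~}}
\newcommand{\epf}{\hfill$\blacksquare$\medskip}
\newcommand{\sR}{{\cal R}}
\newcommand{\sA}{{\cal A}}
\newcommand{\ZZ}{{\mathbb Z}}

\begin{document}
\begin{center}
{\Large\bf Modular and $p$-adic cyclic codes without Hensel's Lemma}\\
\vspace{1\baselineskip}
Claude. Autonomous unpublished manuscript\\
\vspace{1\baselineskip}
{\bf ABSTRACT}
\end{center}

Calderbank and Sloane classified the cyclic codes whose length $n$ is prime
to $p$, both modulo $p^a$ and over the $p$-adic integers. We prove their
classification from first principles in about a page, by one argument that
covers both cases. The usual proofs begin by lifting the factorization of
$X^n-1$ from the prime field. Here the ideals are found first, by raising an
element to high powers, and the factorization then follows by counting
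degrees.

\section{Introduction}

A simple question lies behind this note. Calderbank and Sloane \cite{CS}
showed that if $p\nmid n$, a cyclic code of length $n$ over the integers
modulo $p^a$, or over the $p$-adic integers, is specified by attaching an
exponent to each irreducible divisor of $X^n-1$. From this they obtained
standard generators for the code. Must one know how $X^n-1$ factors over
these rings before one can classify the codes?

The answer is no, and the proof is shorter in the opposite order. In
Section~3 we split the ambient ring into as many direct factors as possible,
without asking what they are. Maximality forces their ideals to be the
powers of $(p)$ (Theorem~\ref{T1}), and a count of degrees then produces the
irreducible divisors of $X^n-1$ (Theorem~\ref{T2}). The main results of
\cite{CS}, namely Theorems 5 and 6 and the Corollary there, can now be read
off. They are Theorems~\ref{T3} and \ref{T4} and the Corollary below.
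Section~4 contains two examples.

The argument in \cite{CS} passes through the lifting of polynomials, the
determination of the prime and primary ideals, and the Lasker--Noether
theorem. More elementary treatments for finite alphabets were given in
\cite{PQ}, \cite{KL}, \cite{NS}, \cite{DL}; for lifting to $p$-adic alphabets
see also \cite{BGM}. The simplest proof we know of is that of \cite{KL},
\cite{DL}, which remains the standard route (\cite{CLZ}, \S\S2--3;
\cite{ZW}, \S2). Before the ideals can be read off it requires
(i)~the lifting of B\'ezout identities from the prime field,
(ii)~Hensel's Lemma, with uniqueness,
(iii)~the Chinese Remainder Theorem, and
(iv)~the ideals of a Galois ring.
The group ring version starts instead from the primitive idempotents over the
residue field and lifts those (see \cite{AKK} and its references). In the
present proof (i) and (iii) are not needed, Theorem~\ref{T1} takes the place
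of (iv), and what is required of (ii) comes from the degree count. For a
reader who takes (i)--(iv) as known the standard proof is also short. The
saving is in the complete argument, since we quote none of these results.

The individual devices are classical. Theorem~\ref{T1} is a form of the
decomposition of a finite ring into local rings (cf.\ \cite{AM},
Theorem~8.7), and the idempotent $\lim u^{k!}$ is familiar from finite and
profinite semigroups. That such a decomposition yields a factorization of
polynomials, by Nakayama's argument, is known from the theory of Henselian
rings (\cite{Ra}, Chapter~I; \cite{St}). The product decomposition itself is
noted, but not used, at the end of Section~3 of \cite{CS}. The final
comparison of components is the same as in the standard proof, and
formula~\eqref{E4} is known (see \cite{ZW}, \S2.3). Our contribution is the
arrangement of these ideas into a short proof, which we have not seen
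elsewhere.

\section{Notation}

As in \cite{CS}, let $q=p^a$ with $p$ prime and $1\le a\le\infty$, and let
$\ZZ_q$ stand for $\ZZ/p^a\ZZ$ when $a$ is finite and for the $p$-adic
integers when $a=\infty$. Thus $\ZZ_p$ is the field with $p$ elements. As a
ring element $p^\infty$ means $0$. A bar denotes reduction mod $p$. A monic
polynomial of positive degree is {\em irreducible} if it is not a product of
two such polynomials.

Fix $n$ prime to $p$. By a {\em cyclic code} we mean an ideal of
$$\sR=\ZZ_q[X]/(X^n-1)~.$$
We use two properties of this ring. First, $X^n-1$ is squarefree mod $p$,
being prime to its derivative, and so $\sR/p\sR$ has no nonzero nilpotents.
Second, $\sR$ is $\ZZ_q^n$ as a module. Hence the rings $\sR/p^r\sR$
$(r=1,2,\ldots)$ are finite, only $0$ is divisible by every $p^r$, and a
sequence that is eventually constant modulo each $p^r$ has a limit. When $a$
is finite such a sequence is itself eventually constant, and all the series
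below terminate.

In a finite direct product of rings, an ideal is the direct product of its
components, and sums, products and intersections of ideals are computed
componentwise. So are the limits just described.

\section{Ideals}

Write
\begin{equation}\label{E1}
\sR=R_1\times\cdots\times R_A~,
\end{equation}
where the $R_i$ are nonzero rings and $A$ is {\em as large as possible}.
There is a largest value, because in any such product $R_i\ne pR_i$, so that
the dimensions $d_i$ of the spaces $R_i/pR_i$ over $\ZZ_p$ are positive
integers with
\begin{equation}\label{E2}
d_1+\cdots+d_A=n~.
\end{equation}
The only idempotents of $R_i$ are $0$ and $1$, since any other idempotent $e$
would split it further as $eR_i\times(1-e)R_i$. This is enough to determine
the ideals.

\begin{theo}\label{T1}
Every element of $R_i$ outside $pR_i$ is a unit. The ideals of $R_i$ are the
$p^mR_i$, $0\le m\le a$, and these are distinct.
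\end{theo}

\pf
Let $u\in R_i\setminus pR_i$. In each finite ring $R_i/p^rR_i$ the powers of
$u$ are eventually periodic, so for large $k$ the class of $u^{k!}$ is
independent of $k$ and equal to its own square. Thus $u^{k!}$ tends to an
idempotent of $R_i$. The limit is not $0$, because $R_i/pR_i$ is a direct
factor of $\sR/p\sR$ and so has no nonzero nilpotents. Hence the limit is
$1$. Some $u^{k!}$ therefore has the form $1-pw$, with inverse
$1+pw+p^2w^2+\cdots$, and $u$ is a unit.

A nonzero ideal of $R_i$ lies in $p^mR_i$ for a largest $m<a$. It then
contains some $p^mu$ with $u\notin pR_i$, and so equals $p^mR_i$. Finally,
the identity $e_i$ of $R_i$, regarded as a vector in $\ZZ_q^n$, has a
coordinate prime to $p$. So $p^me_i\notin p^{m+1}R_i$ for $m<a$.
\epf

Next we recover the polynomials.

\begin{theo}\label{T2}
The monic irreducible divisors of $X^n-1$ over $\ZZ_q$ can be numbered
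$\pi_1,\ldots,\pi_A$ so that $\pi_i$ is zero in $R_i$ and a unit in every
other $R_j$. Their product is $X^n-1$.
\end{theo}

\pf
By Theorem~\ref{T1}, $R_i/pR_i$ is a field. It is a quotient of $\ZZ_p[X]$,
so it equals $\ZZ_p[X]/(h_i)$ with $h_i$ monic and irreducible of degree
$d_i$. Thus a polynomial $g$ is a unit in $R_i$ whenever $h_i\nmid\bar g$.

Each element of $R_i$ can be written as $r_0+py$, where $r_0$ is a polynomial
of degree less than $d_i$ and $y\in R_i$. Expanding $y$ in the same way, and
so on, we express the element as $r_0+pr_1+p^2r_2+\cdots$, which is again a
polynomial of degree less than $d_i$. Applied to $X^{d_i}$, this gives a
monic polynomial $\pi_i$ of degree $d_i$ that is zero in $R_i$. Necessarily
$\bar\pi_i=h_i$, so $\pi_i$ is irreducible.

The product $\pi_1\cdots\pi_A$ is zero in $\sR$, and by \eqref{E2} it is
monic of degree $n$. So it is $X^n-1$. As this is squarefree mod $p$, the
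$h_i$ are distinct, and $\pi_i$ is a unit in $R_j$ for $j\ne i$.

Conversely, let $X^n-1=fg$ with $f$ monic and irreducible. Some $h_i$ divides
$\bar f$, and hence does not divide $\bar g$. Then $g$ is a unit in $R_i$, so
$f$ is zero in $R_i$, that is, $f\in\pi_i\sR$. Since $\pi_i$ divides $X^n-1$,
it divides $f$ in $\ZZ_q[X]$, and $f=\pi_i$.
\epf

It remains only to compare components. We keep the convention of \cite{CS}
that $(\pi_i,p)^\infty=(\pi_i)$.

\begin{theo}\label{T3}
For each ideal $\sA$ of $\sR$ there is exactly one choice of exponents
$0\le m_i\le a$ for which
\begin{equation}\label{E3}
\sA=\prod_{i=1}^A(\pi_i,p)^{m_i}~.
\end{equation}
This product is also the intersection of its factors. For finite $a$ the
number of ideals is $(a+1)^A$.
\end{theo}

\pf
By Theorem~\ref{T2}, $(\pi_i,p)^m$ has component $p^mR_i$ in $R_i$ and
component $R_j$ for $j\ne i$. So the product and the intersection both equal
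$p^{m_1}R_1\times\cdots\times p^{m_A}R_A$. By Theorem~\ref{T1} every ideal
has this form for exactly one choice of the $m_i$.
\epf

To obtain generators for the ideal \eqref{E3}, put
\begin{equation}\label{E4}
f_j=\prod_{i\,:\,m_i>j}\pi_i\qquad(j=0,1,2,\ldots)~,
\end{equation}
so that $\cdots\mid f_2\mid f_1\mid f_0\mid X^n-1$.

\begin{theo}\label{T4}
Let $1\le a\le\infty$, and let $0\le j_0<j_1<\cdots<j_{b-1}<a$ be any finite
list of integers that includes every $m_i$ less than $a$. Then
\begin{equation}\label{E5}
\sA=(p^{j_0}f_{j_0},~p^{j_1}f_{j_1},~\ldots,~p^{j_{b-1}}f_{j_{b-1}})~.
\end{equation}
In particular $\sA=(f_0,pf_1,\ldots,p^{a-1}f_{a-1})$ when $a$ is finite.
\end{theo}

\pf
By Theorem~\ref{T2}, the image of $p^jf_j$ in $R_i$ is zero for $j<m_i$, and
is $p^j$ times a unit for $j\ge m_i$. If $m_i=a$, all the generators vanish
in $R_i$. Otherwise $m_i$ is on the list. In both cases their images generate
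$p^{m_i}R_i$.
\epf

\noindent{\bf Corollary.}
{\em The sum of the generators in \eqref{E5} generates $\sA$. Thus $\sR$ is a
principal ideal ring, whether $a$ is finite or infinite.}

\medskip
\pf
In $R_i$ the sum is zero if $m_i=a$. Otherwise it is $p^{m_i}(u+pw)$ with $u$
a unit, and $u+pw$ is a unit by Theorem~\ref{T1}.
\epf

This completes the classification. The lifting theorem from which \cite{CS}
starts (Theorem~1 there) has been proved along the way, since
$\pi_i\mapsto h_i$ is a bijection from the monic irreducible divisors of
$X^n-1$ over $\ZZ_q$ to those over $\ZZ_p$. Note also that the proofs are
unchanged if $X^n-1$ is replaced by any monic polynomial of degree $n$ that
is squarefree mod $p$.

\section{Codes of length 7}

\begin{exam}
{\bf The polynomial of the octacode.}
{\rm We follow the proof of Theorem~\ref{T2} for $q=4$, $n=7$. The element
$1+X+X^2+X^4$ is idempotent mod 2, so its square $e$ is idempotent in $\sR$.
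Listing coefficients from the constant term up, we have
$$e=1332322,\quad Xe=2133232,\quad X^2e=2213323,\quad X^3e=3221332~.$$
Hence $X^3e-(1+X)e=0200222=2(X+X^2)e$. So $e\sR$ reduces mod 2 to the field
$\ZZ_2[X]/(X^3+X+1)$, and is one of the factors in \eqref{E1}. In it
$X^3=(1+X)+2(X+X^2)$, and the corresponding divisor of $X^7-1$ is
$X^3+2X^2+X-1$. This generates the cyclic code whose extension is the
octacode.}
\end{exam}

\begin{exam}
{\bf Some 2-adic codes.}
{\rm Over $\ZZ_{2^\infty}$ the irreducible divisors of $X^7-1$, found in
\cite{CS}, are $\pi_1=X-1$ and
$$\pi_2=X^3+\lambda X^2+(\lambda-1)X-1~,\qquad
\pi_3=X^3-(\lambda-1)X^2-\lambda X-1~,$$
where $\lambda$ is the even root of $\lambda^2-\lambda+2=0$. The exponents
$(0,\infty,0)$ give $(\pi_2)$, the 2-adic lift of the Hamming code. For the
exponents $(1,\infty,3)$ we may use the list $1,3$ in Theorem~\ref{T4}. Then
$f_1=\pi_2\pi_3$, $f_3=\pi_2$, and
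$$(\pi_1,2)\,(\pi_2)\,(\pi_3,2)^3=(2\pi_2\pi_3,~8\pi_2)
=(2\pi_2\pi_3+8\pi_2)~.$$}
\end{exam}

\begin{thebibliography}{99}

\bibitem{AKK}
S. Antil, G. Kaur and M. Khan,
Cyclic codes of length $n$ over finite chain rings,
arXiv:2509.06397 (2025).

\bibitem{AM}
M. F. Atiyah and I. G. Macdonald,
{\em Introduction to Commutative Algebra},
Addison-Wesley, 1969.

\bibitem{BGM}
R. L. Bouzara, K. Guenda and E. Mart\'{\i}nez-Moro,
Lifted codes and lattices from codes over finite chain rings,
arXiv:2007.05871 (2020).

\bibitem{CS}
A. R. Calderbank and N. J. A. Sloane,
Modular and $p$-adic cyclic codes,
{\em Designs, Codes and Cryptography}, {\bf 6} (1995), 21--35;
arXiv:math/0311319.

\bibitem{CLZ}
B. Chen, S. Ling and G. Zhang,
Self-dual cyclic codes over finite chain rings,
arXiv:1405.2602 (2014).

\bibitem{DL}
H. Q. Dinh and S. R. L\'opez-Permouth,
Cyclic and negacyclic codes over finite chain rings,
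{\em IEEE Trans. Inform. Theory}, {\bf 50} (2004), 1728--1744.

\bibitem{KL}
P. Kanwar and S. R. L\'opez-Permouth,
Cyclic codes over the integers modulo $p^m$,
{\em Finite Fields Appl.}, {\bf 3} (1997), 334--352.

\bibitem{NS}
G. H. Norton and A. S\u{a}l\u{a}gean,
On the structure of linear and cyclic codes over a finite chain ring,
{\em Appl. Algebra Engrg. Comm. Comput.}, {\bf 10} (2000), 489--506.

\bibitem{PQ}
V. S. Pless and Z. Qian,
Cyclic codes and quadratic residue codes over $\ZZ_4$,
{\em IEEE Trans. Inform. Theory}, {\bf 42} (1996), 1594--1600.

\bibitem{Ra}
M. Raynaud,
{\em Anneaux Locaux Hens\'eliens},
Lecture Notes in Math. {\bf 169}, Springer, 1970.

\bibitem{St}
{\em The Stacks Project}, Henselian local rings, Tag 04GE.

\bibitem{ZW}
L. Zhu and H. Wu,
Support periods of polynomials and support-primitive decomposition of
constacyclic codes over Galois rings,
arXiv:2610.29284 (2026).

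\end{thebibliography}
\end{document}
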